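\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{\bf Definition}[section]
\newtheorem{result}{\bf Result}[section]
\newtheorem{corr}{\bf Corollary}[section]
\newtheorem{prop}{\bf Property}[section]
\newtheorem{rem}{\bf Remark}[section]
\newcommand{\eps}{\epsilon}
\newcommand{\on}{\mathrm{on}}
\newcommand{\pk}{\mathrm{pk}}

\title{A Criterion for Safe Overshoot\\ in Tipping Systems with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system driven past a tipping point can recover if the overshoot is small and brief. The inverse-square law that quantifies this assumes that the driver is unaffected by the system it drives. Here, we remove this assumption and treat slow-fast systems of any dimension that are coupled in both directions. We prove that the inverse-square law survives feedback of any fixed strength and either sign, with the same constant, when it is written in terms of the peak and the rise time of the overshoot. It is then asymptotically necessary and sufficient for safety. In contrast, the version based on the curvature at the peak can classify tipping trajectories as safe. Feedback also changes the width of the parameter window of safe overshoot, from order $\eps$ to order $\eps^{(1+\rho)/2}$, where $\eps$ is the ratio of timescales and $\rho>0$ is explicit. Finally, we locate the tipping boundary to all orders in $\eps$. For one-way coupling, this proves a recent criterion of Sinet et al.\ and gives its first correction for asymmetric overshoots.
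\end{abstract}

\tableofcontents

\section{Introduction}

Several components of the climate system may change abruptly once a slowly varying driver passes a critical value \cite{lenton}. The simplest mechanism is a fold bifurcation. Since the transition takes time to develop, it can be avoided if the driver turns back soon enough. Ritchie, Karabacak and Sieber \cite{rks} showed that, to leading order, a small and slow overshoot of magnitude $M$ and duration $D$ is safe when
\begin{equation}
\sigma MD^2<16, \label{eq:isl}
\end{equation}
where $\sigma$ depends only on the fold. Later work has treated large overshoots \cite{enache} and critical rates \cite{beekmann} for the scalar normal form with prescribed forcing.

The driver may itself be a dynamical system, as in tipping cascades \cite{rbha}. For a slow subsystem driving a fast one, Sinet, Delmeire, Ritchie, Dijkstra and von der Heydt \cite{sinet} expressed \eqref{eq:isl} through the coupling strength and the timescale ratio $\eps$. Their derivation is formal and of leading order, and they report that it loses accuracy for asymmetric overshoots. It also requires one-way coupling, and they list feedback loops as a direction for future work.

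Here, we allow the fast subsystem to act on the slow one, so that the shape of the overshoot becomes part of the unknown solution. We prove a form of \eqref{eq:isl} that remains sharp in this setting, and we determine the position and width of the safe-overshoot window.

The underlying geometry is known. The tipping boundary is a canard, that is, a trajectory passing from an attracting to a repelling branch. For planar systems, its leading-order position follows from the analysis of transcritical points in \cite{ks}. With feedback, it passes through a folded saddle \cite{benoit,sw,wech}. Such canards were identified as tipping thresholds in \cite{compost}, and the oscillations near a folded saddle were studied in \cite{mitry}. Expanding a canard parameter by removing singularities order by order is also classical \cite{cdrss}. Part (i) of Result~\ref{res:main} is thus close to existing theory, and we prove it in the form that we need. To our knowledge, parts (ii) and (iii), on the window and on the inverse-square law under feedback, are new. The exponent in (ii) is the saddle analogue of the one found for secondary canards of a folded node in \cite{bkw}.

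Section~\ref{sec:ex} introduces the effect of feedback in an example. Section~\ref{sec:crit} states and proves the general criterion, specializes it to one-way coupling, and applies it to examples. Section~\ref{sec:concl} concludes.

\section{Safe overshoot under feedback}\label{sec:ex}

Throughout, a dot denotes a derivative in the fast time $t$. A prime denotes a derivative in the slow time $\tau=\eps t$, unless stated otherwise. Consider
\begin{equation}
\nu'=-\tau+ky,\qquad \eps y'=\nu+y^2, \label{eq:example}
\end{equation}
started at $\tau=-1$ from $\nu=\lambda<0$ and $y=-\sqrt{-\lambda}$. The fast subsystem has a fold at $\nu=0$. One may think of $\nu$ as an accumulated load whose external input is being reversed. For $k>0$, degradation of the fast subsystem increases the load, and for $k<0$ it reduces it.

Let $a$ be the positive root of $2a^2+ka=1$. Then \eqref{eq:example} has the exact solution
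\begin{equation}
y=a\tau,\qquad \nu=\eps a-a^2\tau^2, \label{eq:exact}
\end{equation}
which crosses from the attracting to the repelling branch. Its overshoot has magnitude $M=\eps a$ and lasts for a fast time $D=2/\sqrt{\eps a}$. As $\sigma=4$ here, it satisfies $\sigma MD^2=16$ for every $k$.

The sensitivity to $\lambda$ does depend on $k$. For $\eps=0$ we have $-2yy'=-\tau+ky$, and linearizing about $y=a\tau$ gives
\begin{equation}
\partial_\lambda y=\frac{1}{2a}|\tau|^{-\rho},\qquad \rho=1+\frac{k}{2a}. \label{eq:sens}
\end{equation}
During the overshoot, $\tau$ and $y$ are of order $\sqrt\eps$. This suggests that the relevant range of $\lambda$ has width of order $\eps^{(1+\rho)/2}$. These observations are only a motivation. In particular, for $k\ne0$ the other overshoots in this range are not parabolic, even as $\eps\to0$, so the derivations in \cite{rks,sinet} do not apply to them.

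\section{Criterion for safe overshoot}\label{sec:crit}

\subsection{General case}

Let $x\in\mathbb R^n$ and $y\in\mathbb R^m$ satisfy
\begin{equation}
\frac1\eps\dot x=f(x,y),\qquad \dot y=g(x,y), \label{eq:sys}
\end{equation}
where $f$ and $g$ are $C^\infty$. The slow time and any parameters are included among the components of $x$. At a time $\tau_{\rm in}<0$ we prescribe initial data that depend smoothly on a scalar $\lambda$, which may therefore be a coupling strength. The reduced problem is $x'=f$, $0=g$. We denote its solution by $(x_0,y_0)(\tau,\lambda)$, and assume the following.

\begin{description}
\item[A1 (fold bifurcation).] At a point $(x_b,y_b)$ we have $g=0$. The matrix $\partial_yg$ has a simple zero eigenvalue there, and its other eigenvalues have negative real parts. Its right and left null vectors satisfy $w_0^\top v_0=1$, $w_0^\top\partial_xg\ne0$ and $w_0^\top\partial_y^2g\,v_0^2>0$.
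\end{description}
The nearby folds then form a set $\{(x,y_f(x)):\nu(x)=0\}$, with $\nu$ and $y_f$ smooth. We orient $\nu$ so that $w_0^\top\partial_xg=\alpha_0\partial_x\nu$ at $(x_b,y_b)$ with $\alpha_0>0$, and put
\[
\kappa=\frac{w_0^\top\partial_y^2g\,v_0^2}{2\alpha_0},\qquad \sigma=4\alpha_0^2\kappa,\qquad z=w_0^\top\bigl(y-y_f(x)\bigr),\qquad f_b=f(x_b,y_b).
\]
\begin{description}
\item[A2 (regular turning point).] For $\lambda=\lambda_0$, the initial value of $y$ lies in the basin of a hyperbolic attracting equilibrium of the fast subsystem. The reduced solution starting there consists of such equilibria for $\tau<0$, and tends to $(x_b,y_b)$ as $\tau\uparrow0$. The function $h(x)=\partial_x\nu(x)f(x,y_f(x))$ satisfies
\[
h(x_b)=0,\qquad S:=\partial_xh(x_b)f_b<0.
\]
\end{description}
The feedback is measured by $k=\partial_x\nu\,\partial_yf\,v_0$, evaluated at $(x_b,y_b)$. It can be any real number. Define
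\begin{equation}
a=\frac{\sqrt{k^2-8\kappa S}-k}{4\kappa},\qquad
\rho=\frac{\sqrt{k^2-8\kappa S}+k}{\sqrt{k^2-8\kappa S}-k},\qquad \omega=2\alpha_0\kappa a. \label{eq:const}
\end{equation}
These numbers are positive, and satisfy $S=-2\kappa a^2\rho$ and $k=2\kappa a(\rho-1)$. Appendix~\ref{app:ref} shows that the limit
\[
A=\lim_{\tau\uparrow0}|\tau|^\rho\,w_0^\top\partial_\lambda y_0(\tau,\lambda_0)
\]
exists.
\begin{description}
\item[A3 (transversality).] $A\neq0$. We orient $\lambda$ so that $A>0$.
\end{description}

We measure the excess over the threshold by
\[
\mu=\nu(x)-\eps\beta/\alpha_0,\qquad \beta=w_0^\top\partial_xy_f(x_b)f_b.
\]
The term $\beta$ corrects for motion of the fold point itself. If $g$ depends on $x$ only through a scalar interaction with critical value $b$, as in \cite{sinet}, then $\beta=0$ and $\mu$ is simply the interaction minus $b$.

\begin{definition}
Fix a sufficiently small $r>0$, and then a sufficiently small $\tau_1>0$. We follow a trajectory for $|\tau|\le\tau_1$, stopping if $z$ reaches $r$. In that case it \emph{tips}. It \emph{recovers} if it does not tip and $y(\tau_1)$ lies in the basin of the attracting branch.

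An \emph{overshoot} occurs if $\mu>0$ at some time. It is \emph{safe} if the trajectory recovers, and \emph{unsafe} if it tips. Let $t_\on$ be the first time at which $\mu=0$. Let $t_\pk$ be the first time from $t_\on$ onwards at which $\dot\mu=0$ or the trajectory is stopped. We set
\[
M=\mu(t_\pk),\qquad D=2(t_\pk-t_\on).
\]
\end{definition}
Thus $D$ is twice the rise time, which is the usual duration for a symmetric overshoot.

\begin{result}\label{res:main}
Assume A1--A3. There exist $\delta_0>0$, a smooth function $\lambda_c(\eps)$ with $\lambda_c(0)=\lambda_0$, and a number $K(\rho)>0$ depending only on $\rho$, with the following properties. Let $J\in\mathbb N$ and $\vartheta\in(0,1)$. For all sufficiently small $\eps$, and all $|\lambda-\lambda_0|\le\delta_0$:
\begin{enumerate}
\item[(i)] The trajectory recovers if $\lambda\le\lambda_c-\eps^J$, and tips if $\lambda\ge\lambda_c+\eps^J$.
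\item[(ii)] An overshoot occurs if $\lambda\ge\lambda_c-(1-\vartheta)W$, and none occurs if $\lambda\le\lambda_c-(1+\vartheta)W$, where
\begin{equation}
W=K(\rho)\,\frac aA\left(\frac{\eps}{\alpha_0\kappa a}\right)^{(1+\rho)/2}. \label{eq:W}
\end{equation}
\item[(iii)] An overshoot is safe if $\sigma MD^2\le16-\vartheta$, and unsafe if $\sigma MD^2\ge16+\vartheta$.
\end{enumerate}
Moreover, $K(1)=1/2$.
\end{result}

No smallness of $M$ relative to $\eps$ is assumed. The proof uses two properties, proved in the appendices. The first provides an approximate canard. We write $O(\eps^\infty)$ for terms smaller than every power of $\eps$.

\begin{prop}\label{prop:ref}
Assume A1--A3, and write $X=(x,y)$. The reduced solution $X_0(\tau,\lambda_0)$ extends smoothly through $\tau=0$, with $z_0'(0)=a$. As $\tau\uparrow0$,
\begin{equation}
|\tau|^\rho\partial_\lambda z_0\to A,\qquad
\frac{|\tau|\,\partial_\lambda z_0'}{\partial_\lambda z_0}\to\rho,\qquad
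\frac{\partial_\lambda x_0}{\partial_\lambda z_0}\to0. \label{eq:var}
\end{equation}
There are smooth functions $\lambda_c(\eps)$ and $X_*(\tau,\eps)$, equal to $\lambda_0$ and $X_0(\tau,\lambda_0)$ at $\eps=0$, such that $X_*$ solves \eqref{eq:sys} near $\tau=0$ up to a residual that is $O(\eps^\infty)$ with all derivatives. With $\delta=\lambda-\lambda_c(\eps)$ small, the true solution satisfies
\begin{equation}
X-X_*=\delta\bigl(\partial_\lambda X_0+O(|\delta|+\eps)\bigr)+O(\eps^\infty) \label{eq:entry}
\end{equation}
in $C^1$ on compact subintervals of $(\tau_{\rm in},0)$.
\end{prop}

The second property is the core of the argument. It concerns the limiting system near the fold,
\begin{equation}
\frac{dY}{dT}=N+Y^2,\qquad \frac{dN}{dT}=-2\rho T+2(\rho-1)Y, \label{eq:inner}
\end{equation}
and the solutions for which $U=Y-T$ satisfies
\begin{equation}
|T|^\rho U\to\eta,\qquad \frac{dU}{dT}=O(|T|^{-\rho-1})\qquad\text{as }T\to-\infty. \label{eq:incoming}
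\end{equation}
For such a solution, $N$ initially increases from $-\infty$. Let $T_2$ be the first zero of $dN/dT$, or the end of the interval of existence if there is none. Let $\widehat M(\eta)=\lim_{T\uparrow T_2}N$. If $\widehat M>0$, let $T_1<T_2$ be the first zero of $N$, and put $\Pi(\eta)=\widehat M\,(T_2-T_1)^2$. Infinite values are allowed.

\begin{prop}\label{prop:inner}
For each $\rho>0$ and $\eta\in\mathbb R$, there is at most one solution of \eqref{eq:inner}--\eqref{eq:incoming}. For $\eta=0$ it is $Y=T$, $N=1-T^2$, so that $\widehat M=\Pi=1$. Moreover:
\begin{enumerate}
\item[(a)] If $\eta>0$, then $\widehat M>1$ and $\Pi>1$.
\item[(b)] If $\eta<0$, the solution is global, $T_2$ is a nondegenerate global maximum of $N$, and $\Pi<1$ whenever $\widehat M>0$.
\item[(c)] $\widehat M$ is strictly increasing on $\eta\le0$.
\end{enumerate}
\end{prop}

Existence of these solutions will follow from Step 4 below. The constant $K(\rho)$ is defined by $\widehat M(-K(\rho))=0$.

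We now prove Result~\ref{res:main}. The letters $c$ and $C$ denote positive constants independent of $\eps$ and $\lambda$. It suffices to consider $J>2+\rho$.

\paragraph{Step 1: reduction to one fast variable.}
We use the centre manifold reduction theorem \cite[Ch.~5]{shilnikov}. Near an equilibrium with no unstable eigenvalues, it provides a centre manifold and a projection onto it, both of any prescribed finite smoothness. The projection maps solutions to solutions, and each solution approaches its projection exponentially while it stays in the neighbourhood.

Apply this in the fast time, with $\eps$ as an extra variable. The manifold has coordinates $(x,z,\eps)$ and contains all nearby equilibria. On it,
\[
x'=\bar f(x,z,\eps),\qquad \eps z'=G(x,z,\eps).
\]
Our trajectories are already in the neighbourhood at $\tau=-2\tau_1$. For $\tau\ge-\tau_1$ they therefore differ from their projections by $O(\eps^\infty)$ in $C^2$. The estimates below tolerate such errors and also hold with $2r$ in place of $r$, so we identify the two. We also project $X_*$. This preserves \eqref{eq:entry} and the size of the residual in $C^1$, and gives
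\begin{equation}
x_*=x_b+\tau f_b+O(\tau^2+\eps),\quad z_*=a\tau+O(\tau^2+\eps),\quad z_*'=a+O(|\tau|+\eps). \label{eq:ref}
\end{equation}

Both $G(x,0,0)$ and $G_z(x,0,0)$ vanish on $\{\nu=0\}$. At $(x_b,0,0)$ we have $G_x=\alpha_0\partial_x\nu$, $G_{zz}=2\alpha_0\kappa$ and $G_\eps=-\beta$. Also $G_{xz}f_b=0$ there, because $f_b$ is tangent to $\{\nu=0\}$. Taylor's theorem and A2 give
\begin{align}
G&=\alpha_0(\mu+\kappa z^2)+O\bigl((|\mu|+z^2+\eps)(|x-x_b|+|z|+\eps)\bigr),\label{eq:G}\\
\mu'&=S\tau+kz+O\bigl(|x-x_b-\tau f_b|+\tau^2+z^2+\eps\bigr).\label{eq:mu}
\end{align}
We take $\tau_1\ll r^2$, and then $\delta_0$ and $\eps$ small. Then $x-x_b=O(\tau_1)$ and $G>0$ at $z=\pm r$. A trajectory can therefore leave $|z|<r$ only by tipping.

\paragraph{Step 2: separation from the canard.}
Suppose that $|\delta|\ge\eps^J$, and set
\[
u=z-z_*,\qquad \xi=x-x_*,\qquad R=u'/u,\qquad \theta=|\xi|/|u|.
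\]
Differentiating the fast equation gives $\eps z''=G_x\bar f+G_zz'$. Let $H(x,z)=G_x\bar f+G_zz_*'$. Subtracting the equation for $z_*$ yields
\[
\eps u''=H(x,z)-H(x_*,z_*)+G_z(x,z,\eps)u'+O(\eps^\infty).
\]
At the base point, $H_z=\alpha_0k+2\alpha_0\kappa a=\omega\rho$. Also $|\xi'|\le C(|\xi|+|u|)+O(\eps^\infty)$. As long as $\theta\le1$ and $|u|\ge c\eps^J$, we obtain
\begin{equation}
\eps R'=\omega\rho+e+G_zR-\eps R^2,\qquad \theta'\le C-R\theta, \label{eq:ric}
\end{equation}
where $\theta'$ is an upper derivative, and
\begin{equation}
e=O(|\tau|+|u|+\theta+\eps),\qquad G_z=\omega\tau+O(\tau^2+|u|+\eps). \label{eq:err}
\end{equation}

Choose a small $\theta_0$, and then $R_0>C/\theta_0$. Choose $r$ so small that $|e|\le\omega\rho/2$ and $|G_z|R_0\le\omega\rho/4$ whenever $\theta\le\theta_0$. For small $\eps$, the conditions $R\ge R_0$ and $\theta\le\theta_0$ are then preserved by \eqref{eq:ric}. By \eqref{eq:var} and \eqref{eq:entry}, they hold at $\tau=-\tau_1$ if $\tau_1$, and then $\delta_0$ and $\eps$, are small. Hence, up to the stopping time,
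\begin{equation}
u\text{ and }u'\text{ have the sign of }\delta,\qquad |u|\ge c|\delta|,\qquad |\xi|\le\theta_0|u|. \label{eq:cone}
\end{equation}

On an interval where $G_z\ge0$, we have $\eps R'\ge\omega\rho/2-\eps R^2$. Thus $R\ge c\eps^{-1/2}$ after a time $\sqrt\eps$. Since $c\eps^J\le|u|\le C$, it follows that
\begin{equation}
\text{every interval on which }G_z\ge0\text{ has length }O(\sqrt\eps\,|\ln\eps|). \label{eq:short}
\end{equation}

\paragraph{Step 3: proof of (i).}
Let $\delta\ge\eps^J$. Then $G_z(x,z,\eps)-G_z(x_*,z_*,\eps)\ge(\alpha_0\kappa-C\theta_0)u>0$. If the trajectory did not tip, $G_z$ would be positive on $[\tau_1/2,\tau_1]$, contradicting \eqref{eq:short}.

Let $\delta\le-\eps^J$. Then $z<z_*$, so the trajectory does not tip. Moreover $G=\eps z'<\eps z_*'\le2a\eps$. By \eqref{eq:G}, for a suitable $C_1$ the function $q=C_1\eps-\nu$ satisfies $q\ge\eps$ and $z^2\le Cq$. For $\tau\ge0$, equations \eqref{eq:mu} and \eqref{eq:cone} give
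\[
q'\ge\tfrac12|S|\tau-C\sqrt q.
\]
Hence $q\ge c_1\tau^2$ for $\tau\ge0$, where $c_1>0$ is chosen with $2c_1+C\sqrt{c_1}<|S|/2$. On $[\tau_1/2,\tau_1]$, the convex function $G(x,\cdot,\eps)$ therefore has two uniformly separated zeros. By \eqref{eq:short}, $G_z<0$ at some time in $[\tau_1/2,3\tau_1/4]$. At that time, $z$ lies uniformly inside the basin of the attracting zero. By Tikhonov's theorem it then approaches and follows that zero, so the trajectory recovers.

These bounds also locate any overshoot. If $\mu\ge0$, then $q=O(\eps)$, so $z=O(\sqrt\eps)$ and $\tau\le C\sqrt\eps$. The inequality $z<z_*$ gives $\tau\ge-C\sqrt\eps$. Thus
\begin{equation}
\delta\le-\eps^J\ \text{ and }\ \mu(\tau)\ge0\quad\Longrightarrow\quad|\tau|+|u(\tau)|\le C\sqrt\eps. \label{eq:local}
\end{equation}

\paragraph{Step 4: passage to the limiting system.}
Put $\ell=\sqrt{\eps/(\alpha_0\kappa a)}$, and rescale by
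\begin{equation}
\tau=\ell T,\qquad z=a\ell Y,\qquad \mu=\frac{\eps a}{\alpha_0}N,\qquad \eta_\eps=\frac{A\delta}{a\ell^{1+\rho}}. \label{eq:scale}
\end{equation}
We prove two claims about any sequence of trajectories with $\eps\to0$.
\begin{itemize}
\item[(C1)] If $\eta_\eps\to\eta\in\mathbb R$, then $(Y,N)$ converges in $C^1$ to a solution of \eqref{eq:inner}--\eqref{eq:incoming}, on compact subsets of its interval of existence. Also, $\mu<0$ for $T\le-L$, with $L$ fixed and large.
\item[(C2)] If $|\delta|\ge\eps^J$ and $|u|\le C\sqrt\eps$ at some time $\tau\ge-C\sqrt\eps$, then $\eta_\eps$ is bounded.
\end{itemize}

First let $|\delta|\ge\eps^J$. Let $I$ be the set of $\tau\in[-\tau_1,-L_0\ell]$ with $|u|\le c_0|\tau|$. It is an interval starting at $-\tau_1$, since $|u|$ increases. For $c_0$ small and $L_0$ large, $\omega|\tau|/2\le-G_z\le2\omega|\tau|$ on $I$. We then have
\begin{equation}
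\frac{\rho}{8|\tau|}\le R\le\frac{4\rho}{|\tau|}\qquad\text{on }I. \label{eq:R}
\end{equation}
Indeed, this holds at $-\tau_1$ by \eqref{eq:var}. On the upper boundary, \eqref{eq:ric} gives $R'<0$. On the lower boundary it gives $\eps R'\ge\omega\rho/4-O(L_0^{-2})$, which exceeds $\eps\rho/(8\tau^2)$.

Let $\tau_a<\tau$ lie in $I$. Dividing the equation for $R$ by $\omega|\tau|$, and using \eqref{eq:err} and \eqref{eq:R}, gives
\[
R-\frac\rho{|\tau|}=-\frac{\eps R'}{\omega|\tau|}+O\left(1+\frac\theta{|\tau|}+\frac{|u|}{\tau^2}+\frac\eps{|\tau|^3}\right).
\]
We integrate from $\tau_a$ to $\tau$. Integration by parts bounds the contribution of $R'$ by $C\eps/\tau^2$. The inequality for $\theta$ in \eqref{eq:ric} bounds that of $\theta/|\tau|$ by $C(\theta(\tau_a)+|\tau_a|)$. Monotonicity of $|u|$ bounds that of $|u|/\tau^2$ by $|u(\tau)/\tau|$. Therefore
\[
\ln\frac{|\tau|^\rho u(\tau)}{|\tau_a|^\rho u(\tau_a)}=O\left(|\tau_a|+\theta(\tau_a)+\frac\eps{\tau^2}+\left|\frac{u(\tau)}\tau\right|\right).
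\]
Suppose that $\delta\to0$. By \eqref{eq:var} and \eqref{eq:entry}, we can let $\tau_a\uparrow0$ so slowly that $\tau_a\in I$, $\ell/\tau_a\to0$, $\theta(\tau_a)\to0$ and $|\tau_a|^\rho u(\tau_a)/\delta\to A$. For $U=u/(a\ell)$ we obtain
\begin{equation}
U(T)=\eta_\eps|T|^{-\rho}\exp\Bigl(o(1)+O\bigl(T^{-2}+|U/T|\bigr)\Bigr),\qquad \tau_a\le\ell T\in I. \label{eq:match}
\end{equation}

Under the hypothesis of (C2), \eqref{eq:cone} shows that $\delta\to0$ and that $I$ contains $-L\ell$ for some fixed $L$. Evaluating \eqref{eq:match} there bounds $\eta_\eps$.

Under the hypothesis of (C1), \eqref{eq:match} gives $|U/T|\le C|T|^{-1-\rho}$, so again $I$ contains $-L\ell$ for large $L$. At each fixed $T\le-L$, the values of $Y$ and $dY/dT$ are bounded, and so is $N$ by \eqref{eq:G}. Since $\theta'\le C$, we also have $\theta=o(1)$ there. Hence $x-x_b-\tau f_b=o(\ell)$, and this persists while $T$ and $Y$ remain bounded. By \eqref{eq:G} and \eqref{eq:mu}, the rescaled equations are \eqref{eq:inner} up to $o(1)$ on bounded sets. Subsequential limits therefore exist and solve \eqref{eq:inner}. They satisfy \eqref{eq:incoming} by \eqref{eq:R} and \eqref{eq:match}, and uniqueness gives convergence of the whole sequence. For $T\le-L$ we have $z\le-a|\tau|/2$ and $G=\eps z'=O(\eps)$. Thus \eqref{eq:G} gives $\mu<0$ there, if $L$ is large.

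It remains to prove (C1) when $|\delta|<\eps^J$, in which case $\eta=0$. By the estimates above, the trajectory with $\delta=2\eps^J$ has $u,u',\xi=O(\eps)$ on $[-\tau_1,-L\ell]$. It thus satisfies \eqref{eq:ref} there, and can replace $X_*$ as the reference. The given trajectory is at a parameter distance between $\eps^J$ and $3\eps^J$ from it. The same estimates show that it too has $u,u',\xi=O(\eps)$ on this interval, and (C1) follows as before.

\paragraph{Step 5: proof of (ii).}
By (C1), the limiting solution exists for every $\eta$. As (C1) holds for every sequence $\eta_\eps\to\eta$, a diagonal argument shows that this solution depends continuously on $\eta$. By Property~\ref{prop:inner}, $\widehat M$ is then continuous and strictly increasing on $\eta\le0$, with $\widehat M(0)=1$.

By \eqref{eq:local} and (C2), $\eta_\eps$ is bounded below along every sequence of overshooting trajectories. Hence $\widehat M$ cannot be positive for all $\eta<0$, and it has a unique zero $-K(\rho)<0$. Note that $\delta=-W$ corresponds to $\eta_\eps=-K(\rho)$.

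If (ii) failed, it would fail along a sequence with $\eps\to0$ and $\eta_\eps\to\eta\in[-\infty,\infty]$, where $\eta\ne-K(\rho)$. For $\eta=-\infty$, we have just excluded an overshoot. For finite $\eta<-K(\rho)$, it is excluded by \eqref{eq:local}, (C1) and $\max N<0$. For finite $\eta>-K(\rho)$, an overshoot occurs by (C1). For $\eta=+\infty$ we have $z'\ge a/2$. At the time $\tau_0$ where $z=0$, equation \eqref{eq:G} then gives
\begin{equation}
\mu(\tau_0)\ge\frac{a\eps}{4\alpha_0}, \label{eq:mu0}
\end{equation}
so again an overshoot occurs. This proves (ii).

For $\rho=1$, the quantity $N+T^2$ is constant. Letting $T\to-\infty$ in $N=dY/dT-Y^2$ shows that it equals $1+2\eta$. Thus $K(1)=1/2$.

\paragraph{Step 6: proof of (iii).}
Let $\Pi_\eps=\sigma MD^2/16$. In the variables \eqref{eq:scale}, $\Pi_\eps=N(T_\pk)(T_\pk-T_\on)^2$. By (i), it suffices to show that, along sequences of overshooting trajectories with $\eps\to0$,
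\[
\limsup\Pi_\eps\le1\ \text{ if }\delta<\eps^J,\qquad \liminf\Pi_\eps\ge1\ \text{ if }\delta>-\eps^J.
\]
By (ii), we may assume that $\eta_\eps\to\eta\in[-K(\rho),\infty]$. If $\eta=-K(\rho)$, then $\Pi_\eps\to0$ by \eqref{eq:local} and (C1). If $-K(\rho)<\eta\le0$, the onset and the peak are nondegenerate, so $\Pi_\eps\to\Pi(\eta)\le1$, with equality at $\eta=0$. If $0<\eta<\infty$, convergence on compact subsets of $(-\infty,T_2)$ gives $\liminf\Pi_\eps\ge\Pi(\eta)>1$.

Finally, let $\eta=\infty$, and let $\tau_0$ be as in \eqref{eq:mu0}. Since $u(\tau_0)=-z_*(\tau_0)$, claim (C2) implies $u(\tau_0)/\sqrt\eps\to\infty$. At all times $|z|+u\ge u(\tau_0)$, because $|z|+u=-z_*$ before $\tau_0$, and $u$ increases. Eliminating $\tau$ from \eqref{eq:mu} by \eqref{eq:ref} gives
\[
\mu'=2\kappa a(\rho u-z)+O\bigl((\theta_0+r)(|z|+u)+\eps\bigr).
\]
Hence $\mu'>0$ whenever $z\le\rho u/2$. Let $z_\pk$ be the value of $z$ at $t_\pk$, so that either $z_\pk=r$ or $z_\pk>\rho u(\tau_\pk)/2$. It follows that
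\[
\tau_\on<\tau_0<\tau_\pk,\qquad M\ge\frac{a\eps}{4\alpha_0},\qquad u(\tau_\pk)\le Cz_\pk,\qquad \frac{z_\pk}{\sqrt\eps}\to\infty.
\]
Put $\Delta=\tau_\pk-\tau_\on$, and suppose that $\Pi_\eps=\alpha_0^2\kappa M\Delta^2/\eps^2\le2$ along a subsequence. Then $\Delta=O(\sqrt\eps)=o(z_\pk)$. During the rise, $|\mu'|\le C(|\tau|+u+\eps)\le C(z_\pk+\Delta)$, so $M=o(z_\pk^2)$. Also, \eqref{eq:G} gives $\eps z'\le(1+Cr)\alpha_0(M+\kappa z^2)$ during the rise, with $C$ independent of $r$. Thus
\[
\Delta\ge\frac{\eps}{(1+Cr)\alpha_0}\int_0^{z_\pk}\frac{dz}{M+\kappa z^2}=\frac{\eps\,(\pi/2-o(1))}{(1+Cr)\alpha_0\sqrt{\kappa M}}.
\]
As $\pi^2/4>2$ and $r$ is small, this contradicts $\Pi_\eps\le2$. The proof of Result~\ref{res:main} is complete.\hfill$\square$

\begin{rem}\label{rem:curv}
The criterion of \cite{sinet} can be written as $FM/\sqrt{-\ddot\mu(t_\pk)}<1$, where $F=\alpha_0\sqrt{2\kappa}$. For parabolic overshoots it is equivalent to \eqref{eq:isl}. It does not extend to negative feedback. For every $k<0$, there are unsafe overshoots with $M=O(\eps)$ for which its left-hand side has an arbitrarily small limit as $\eps\to0$. In these cases the collapse itself turns the driver around. The proof is in Appendix~\ref{app:inner}.
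\end{rem}

\subsection{Simplified case: one-way coupling}

In \cite{sinet}, the slow subsystem is independent of $y$, and $\dot y=g(y,\gamma\eps^ic)$ with $i\in\{0,1\}$. We treat both values of $i$ by taking $\lambda=\Gamma:=\gamma\eps^i$. Write $c(\tau)$ for the coupling function along the slow trajectory. Suppose that it has a unique nondegenerate maximum $c_{\max}>0$ at $\tau=0$, and let $c_j$ be its $j$th derivative there. Suppose that the fold lies at the interaction value $b>0$, and that $y$ starts in the basin of an attracting branch that stays hyperbolic up to the fold. Then A1--A3 hold, with
\[
\nu=\Gamma c-b,\quad \lambda_0=\frac b{c_{\max}},\quad S=\lambda_0c_2,\quad k=\beta=0,\quad\rho=1,\quad A=\frac{c_{\max}}{2\kappa a}.
\]

\begin{corr}\label{cor}
In this setting, the boundary $\Gamma_c$ between safe and unsafe overshoot satisfies
\begin{equation}
\Gamma_cc_{\max}-b=\frac\eps F\sqrt{-\Gamma_cc_2}+\nu_2\eps^2+O(\eps^3), \label{eq:second}
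\end{equation}
with $\nu_2$ given by \eqref{eq:nu2} below. For the fast subsystem $\dot y=\alpha_0(\kappa y^2+\Gamma c-b)$,
\begin{equation}
\nu_2=\frac1{F^2}\left(\frac{c_4}{8c_2}-\frac{11c_3^2}{72c_2^2}\right). \label{eq:skew}
\end{equation}
\end{corr}

To prove this, we use the characterization in Appendix~\ref{app:ref}: the Taylor coefficients of $\Gamma_c$ are the only ones for which the formal solution is smooth at $\tau=0$. Write the interaction as $b+\Gamma(c-c_{\max})+\eps\nu_1+\eps^2\nu_2+\cdots$, and expand $y=y_0+\eps y_1+\cdots$ at fixed $\Gamma$. Here $y_0$ is the smooth branch that passes from attracting to repelling equilibria. The next two orders are
\[
y_0'=\partial_1g\,y_1+\partial_2g\,\nu_1,\qquad
y_1'=\partial_1g\,y_2+\partial_2g\,\nu_2+\tfrac12d^2g\,(y_1,\nu_1)^2,
\]
where $d^2g$ is the second derivative in both arguments. The critical eigenvalue of $\partial_1g$ has a simple zero at $\tau=0$. These equations therefore have smooth solutions exactly when their projections on $w_0$ hold there, that is, when
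\begin{equation}
\nu_1=\frac{w_0^\top y_0'(0)}{\alpha_0}=\frac{\sqrt{-\Gamma c_2}}F,\qquad
\nu_2=\frac{w_0^\top}{\alpha_0}\Bigl[y_1'-\tfrac12d^2g\,(y_1,\nu_1)^2\Bigr]_{\tau=0}. \label{eq:nu2}
\end{equation}
All terms are smooth in $\Gamma$. Solving $\Gamma c_{\max}-b=\eps\nu_1+\eps^2\nu_2$ for $\Gamma$ thus gives the Taylor polynomial of $\Gamma_c$ to second order, which proves \eqref{eq:second}.

In the quadratic case, $y_0=a\tau(1+b_1\tau+b_2\tau^2+\cdots)$, where
\[
b_1=\frac{c_3}{6c_2},\qquad b_2=\frac{c_4}{24c_2}-\frac{c_3^2}{72c_2^2}.
\]
Then
\[
y_1=\frac{y_0'-a}{2\alpha_0\kappa y_0}=\frac{2b_1+(3b_2-2b_1^2)\tau+\cdots}{2\alpha_0\kappa}.
\]
Hence $\nu_2=(3b_2-4b_1^2)/F^2$, which is \eqref{eq:skew}.\hfill$\square$

The first term of \eqref{eq:second} is the criterion of \cite{sinet}, now proved and shown to be sharp. Formula \eqref{eq:skew} agrees with the textbook ground-state correction for an anharmonic oscillator, to which the quadratic equation is related by the Riccati substitution. It shows that, at fixed $c_2$ and $c_4$, asymmetry of either sign reduces the safe margin.

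\subsection{Application to example systems}

For system \eqref{eq:example}, we have $\alpha_0=\kappa=1$, $S=-1$, $\beta=0$ and $\lambda_0=-a^2$. Equation \eqref{eq:sens} gives $A=1/(2a)$, and \eqref{eq:exact} supplies the smooth first-order term of the formal solution. Hence
\[
\lambda_c=-a^2+a\eps+O(\eps^2),\qquad W=2a^2K(\rho)\left(\frac\eps a\right)^{(1+\rho)/2},\qquad\rho=\frac1{2a^2}.
\]
Every $\rho>0$ occurs for some $k$. Three cases are:
\[
\begin{array}{lccc}
\hline
\text{feedback}&k&\rho&\text{order of }W\\ \hline
\text{negative}&-1&1/2&\eps^{3/4}\\
\text{none}&0&1&\eps\\
\text{positive}&1&2&\eps^{3/2}\\ \hline
\end{array}
\]
For positive feedback, the window is much narrower than the shift $\lambda_c-\lambda_0$. For $\rho>3$, it is also narrower than an error of order $\eps^2$. This is why the boundary is needed to higher order.

Next, consider the derivative-coupled example of \cite{sinet}, along the heteroclinic orbit of its slow subsystem:
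\[
\frac1\eps\dot x=3x-x^3+2,\qquad \dot y=2y^2-0.2+\gamma\dot x.
\]
Here $F=2$ and $c=x'$. Expanding about $x(0)=1$ gives $c=4-48\tau^2-64\tau^3+384\tau^4+\cdots$, so that $(c_2,c_3,c_4)=(-96,-384,9216)$. By Corollary~\ref{cor}, the boundary is
\[
4\gamma\eps-0.2=2\eps\sqrt{6\gamma\eps}-\frac{65}{18}\eps^2+O(\eps^3).
\]
The leading-order criterion therefore overestimates the safe region of this example.

\section{Conclusion}\label{sec:concl}

We have proved a safe-overshoot criterion for slow-fast systems coupled in both directions. Written in terms of the peak and the rise time, the inverse-square law keeps its constant and requires no knowledge of the feedback. It can also be evaluated as soon as the driver peaks. Feedback instead controls how large the set of safe overshoots is. Negative feedback widens the window by a power of $\eps$, and positive feedback narrows it.

The results are asymptotic in $\eps$ and local to a nondegenerate fold. They leave the outcome undecided in a parameter layer thinner than every power of $\eps$, where trajectories may follow the repelling branch. The constant $K(\rho)$ is characterized uniquely, but we have a closed form only for $\rho=1$. We have not proved the law under feedback with the full time above threshold in place of twice the rise time. That question, the effect of noise, and the accuracy of the criterion in climate models at finite $\eps$ are left for future work.

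\appendix

\section{Proof of Property \ref{prop:ref}}\label{app:ref}

\paragraph{The reduced solution.}
Solve the stable components of $g=0$ for the stable components of $y$. The reduced problem becomes $x'=\tilde f(x,z)$, $0=\varphi(x,z)$. Both functions are smooth, and $\varphi$ has the expansion \eqref{eq:G} with $\eps=0$. On $\{\varphi=0\}$, multiply the vector field by $-\varphi_z$, which is positive on the attracting branch. In the new time $s$,
\[
z_s=\varphi_x\tilde f,\qquad x_s=-\varphi_z\tilde f.
\]
The set $\{z=h=0\}$ is a manifold of equilibria of codimension two. At the base point, the transverse linearization is
\[
z_s=\alpha_0(kz+h),\qquad h_s=-2\alpha_0\kappa Sz,
\]
with eigenvalues $-\omega$ and $\omega\rho$. The manifold of equilibria is thus normally hyperbolic, and the orbit in A2 lies on the one-dimensional stable manifold of the base point. This is a smooth curve parametrized by $z$. On it,
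\[
z'=\frac{-\omega z+O(z^2)}{-2\alpha_0\kappa z+O(z^2)}
\]
is smooth and equals $a$ at $z=0$. Hence $X_0$ extends smoothly, and $\varphi_z=\omega\tau+O(\tau^2)$ along it.

\paragraph{The linearized problem.}
Linearize the reduced problem about $X_0$, and allow smooth inhomogeneous terms. Eliminating the stable components gives
\begin{equation}
\xi'=\tilde f_x\xi+\tilde f_zu+p_1,\qquad 0=\varphi_x\xi+\varphi_zu+p_2. \label{eq:lin}
\end{equation}
On $\tau<0$, the solutions form an affine space of dimension $n$. Differentiating the constraint gives an equation in which $u'$ has coefficient $\varphi_z$, and $u$ has coefficient $\omega+\alpha_0k+O(\tau)=\omega\rho+O(\tau)$. Let $\tilde u$ be $u$ times a suitable smooth integrating factor, equal to $1$ at $\tau=0$. Then
\begin{equation}
\tau\tilde u'+\rho\tilde u=B(\tau)\xi+p_3(\tau), \label{eq:fuchs}
\end{equation}
with $B$ and $p_3$ smooth. Since $\rho>0$, the solutions that are bounded at $0$ satisfy
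\[
\tilde u(\tau)=\int_0^1s^{\rho-1}(B\xi+p_3)(s\tau)\,ds.
\]
Inserting this in the equation for $\xi$ gives a linear Volterra equation. It has a unique solution on both sides of $0$ for each $\xi(0)$. This solution is smooth, because $\tilde u$ is as regular as $\xi$, and $\xi$ gains one derivative. The constraint holds exactly when $\alpha_0\partial_x\nu\,\xi(0)+p_2(0)=0$. The smooth solutions therefore form an affine hyperplane in the space of all solutions on $\tau<0$.

The derivative $\partial_\lambda X_0$ solves the homogeneous problem, for which $(|\tau|^\rho\tilde u)'=-|\tau|^{\rho-1}B\xi$. Let $\Phi(\tau)$ be the running maximum of $|\tau|^\rho|\tilde u|$, and let $j(\tau)=1+\int_{|\tau|}^1s^{-\rho}ds$. Then $|\xi|\le C(1+\Phi)j$. Since $|\tau|^{\rho-1}j$ is integrable, Gronwall's inequality bounds $\Phi$, and $|\tau|^\rho\tilde u$ converges. Since $|\tau|^\rho j\to0$, also $|\tau|^\rho\xi\to0$. Thus $A$ exists, and \eqref{eq:var} follows from A3 and \eqref{eq:fuchs}.

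\paragraph{The expansion.}
We use the Tikhonov--Vasil'eva theorem \cite{vbk}. Suppose that the initial value is in the basin of a hyperbolic attracting branch, and that the reduced solution stays on that branch over a compact time interval. Then, after the initial layer, the solution has a uniform asymptotic expansion $\sum_j\eps^jX_j(\tau,\lambda)$. Its coefficients are smooth and it solves the system formally. By A2, this applies on compact subintervals of $(\tau_{\rm in},0)$, for $\lambda$ near $\lambda_0$. The differential equations show that the expansion may be differentiated in $\tau$.

Substitute $\lambda=\lambda_0+\lambda_1\eps+\cdots$. Suppose that the coefficients of orders below $j$ extend smoothly through $\tau=0$. The coefficient of order $j$ then solves a problem of the form \eqref{eq:lin}. It equals $\lambda_j\partial_\lambda X_0$ plus terms that are already fixed. By A3, $\partial_\lambda X_0$ is unbounded, so it is transverse to the hyperplane of smooth solutions. Exactly one value of $\lambda_j$ therefore makes this coefficient smooth.

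Borel's lemma gives smooth functions $\lambda_c$ and $X_*$ with the resulting Taylor series, and the residual of $X_*$ is $O(\eps^\infty)$. Subtracting the expansions at $\lambda$ and at $\lambda_c(\eps)$ gives \eqref{eq:entry}.\hfill$\square$

\section{Proofs of Property \ref{prop:inner} and Remark \ref{rem:curv}}\label{app:inner}

In this appendix a prime denotes $d/dT$. Put $P=Y'=N+Y^2=1+U'$. From \eqref{eq:inner},
\begin{align}
N'&=2(\rho U-Y),&-\tfrac12N''&=P+\rho(1-P),\label{eq:N}\\
U''&=2\rho U+2YU',&U'''&=2(\rho+P)U'+2YU''.\label{eq:U}
\end{align}

\paragraph{Uniqueness and signs.}
Let $Y_a\neq Y_b$ be two solutions satisfying \eqref{eq:incoming}, possibly with different $\eta$. Their difference $d$ tends to $0$ at $-\infty$ and obeys
\[
d''=2(\rho+U_b')d+2Y_ad'.
\]
For very negative $T$, the product $dd'$ can cross zero only upwards. If it were nonpositive at such a time, it would be negative at all earlier times, contradicting $d\to0$. Hence $R=d'/d>0$ there, and
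\[
R'=2(\rho+U_b')+2Y_aR-R^2.
\]
Suppose that $R>4\rho/|T|$ at a very negative time. Then this inequality and $R'\le-R^2$ persist backwards, forcing blow-up in finite backward time. This is impossible, so $R=O(1/|T|)$. Now
\[
R-\frac\rho{|T|}=\frac{2U_b'+2U_aR-R^2-R'}{2|T|}
\]
has a convergent integral at $-\infty$, after integrating the last term by parts. Thus $|T|^\rho d$ has a nonzero limit, and the two values of $\eta$ differ. This proves uniqueness.

Taking $Y_b=T$ shows that, for $\eta\ne0$, both $U$ and $U'$ initially have the sign of $\eta$. By \eqref{eq:U}, they keep it. Since $U'\to0$ at $-\infty$, the function $P'=U''$ has this sign at arbitrarily negative times. By \eqref{eq:U}, it keeps it as long as $P>-\rho$.

We will also use that, when $N'(T_2)=0$ and $\widehat M>0$,
\begin{equation}
\widehat M=\int_{T_1}^{T_2}(T-T_1)(-N'')\,dT. \label{eq:Mint}
\end{equation}

\paragraph{Proof of (a).}
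Here $P>1$ is increasing, so $Y$ has a unique zero $T_0$. By \eqref{eq:N}, $N'>0$ up to and including $T_0$. Also $N(T_0)=P(T_0)>1$. Hence $T_1<T_0<T_2$ and $\widehat M>1$.

Suppose first that $N'(T_2)=0$ and $Y(T_2)^2<\widehat M(\widehat M-1)$. Then $-N''/2\le P\le P(T_2)<\widehat M^2$ on $[T_1,T_2]$. Equation \eqref{eq:Mint} gives $\widehat M<\widehat M^2(T_2-T_1)^2$, so $\Pi>1$.

Otherwise, either $\Pi$ is infinite, or $Y$ reaches $(\widehat M(\widehat M-1))^{1/2}$ by the time $T_2$. The latter case includes blow-up. We have $Y(T_1)=-\sqrt{P(T_1)}<-1$, and $P\le P(T_0)\le\widehat M$ on $[T_1,T_0]$. Thus $T_0-T_1\ge1/\widehat M$. After $T_0$ we use $Y'\le\widehat M+Y^2$. Define $\phi\in(0,\pi/2)$ by $\cos\phi=\widehat M^{-1/2}$. Then
\[
\sqrt\Pi\ge\widehat M^{-1/2}+\arctan\sqrt{\widehat M-1}=\cos\phi+\phi>1.
\]

\paragraph{Proof of (b).}
Here $P<1$, so $Y^2<1-N$ and $|N'|\le2\rho|T|+C\sqrt{1-N}$. The solution is therefore global. If $N$ increased forever, $Y$ would stay bounded as $T\to\infty$, and \eqref{eq:inner} would give $N'\to-\infty$. So $T_2$ is finite.

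At the first zero of $P$, if there is one, $N'=P'<0$. Hence $P$ is positive and decreasing up to and including $T_2$. Since $Y(T_2)=\rho U(T_2)\neq0$, we have $\widehat M<P(T_2)<1$. By \eqref{eq:N},
\[
-\tfrac12N''\ge P\ge P(T_2)>\max(\widehat M,0)\qquad\text{for }T\le T_2.
\]
The maximum is thus nondegenerate. If $\widehat M>0$, then \eqref{eq:Mint} gives $T_2-T_1\le1$, so $\Pi<1$.

It remains to show that later peaks are lower. For $\rho\ge1$ there are none, because $N''\le-2$. Let $\rho<1$. Then $T_2=(\rho-1)U(T_2)>0$. As $N$ is analytic and nonconstant, $[T_2,\infty)$ splits into a locally finite family of maximal intervals of monotonicity.

Consider a descent and the ascent that follows it. On each, regard $T$, $Y$ and $\zeta=|N'|/2$ as functions of $N$, marked by $\downarrow$ and $\uparrow$ respectively. By \eqref{eq:N}, on both intervals
\[
\frac{d\zeta^2}{dN}=-\rho-(1-\rho)(N+Y^2).
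\]
By \eqref{eq:inner},
\[
(1-\rho)|Y_\downarrow|=|\zeta_\downarrow-\rho T_\downarrow|,\qquad (1-\rho)|Y_\uparrow|=\zeta_\uparrow+\rho T_\uparrow.
\]
At any common level above the minimum, $T_\uparrow>T_\downarrow>0$. There, $\zeta_\uparrow\ge\zeta_\downarrow$ implies $Y_\uparrow^2>Y_\downarrow^2$. So $\zeta_\uparrow^2-\zeta_\downarrow^2$ has a negative derivative wherever it is nonnegative. It vanishes at the minimum, and is therefore negative at every higher common level. The ascent thus cannot reach the level of the preceding peak, where $\zeta_\downarrow=0$.

\paragraph{Proof of (c).}
On the initial interval where $P>0$, use $Y$ as the independent variable:
\[
\frac{dU}{dY}=1-\frac1P,\qquad \frac{dP}{dY}=\frac{2\rho U+2Y(P-1)}P.
\]
Each right-hand side is strictly increasing in the other unknown. The system therefore preserves strict componentwise order.

Let $\eta_a<\eta_b\le0$. For very negative $Y$, the difference $U_b-U_a$ is positive, and it tends to $0$ as $Y\to-\infty$. Its derivative is thus positive at some such $Y$, and there $P_b>P_a$. The ordering persists, keeping $P_b$ positive, up to the value of $Y$ at which $N_a$ peaks. At that value $N_b=P_b-Y^2>N_a$. By (b), $\widehat M(\eta_b)>\widehat M(\eta_a)$.\hfill$\square$

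\paragraph{Proof of Remark \ref{rem:curv}.}
Let $\rho<1$ and $\eta>0$. By \eqref{eq:inner}, $N'\to-\infty$ at the end of the interval of existence. Hence $T_2$ is a zero of $N'$, and it is simple by \eqref{eq:N}. Put $Y_2=Y(T_2)=\rho U(T_2)\ge\rho U(T_0)$. Since $T_0=-U(T_0)$, claims (C1) and (C2) imply that $U(T_0)\to\infty$ as $\eta\to\infty$. So $Y_2\to\infty$.

On $[T_1,T_2]$ we have $Y\ge-\sqrt{P(T_1)}\ge-\widehat M^{1/2}$, so $N'\le2(Y_2+\widehat M^{1/2})$. While $N$ rises from $\widehat M/2$ to $\widehat M$, we have $Y'\ge\widehat M/2+Y^2$. This stage therefore lasts at most $\pi(2/\widehat M)^{1/2}$. Combining the two bounds gives $\widehat M\le C(1+Y_2^{2/3})$. On the other hand, $-N''(T_2)/2\ge(1-\rho)Y_2^2$. Thus
\[
\frac{2\widehat M^2}{-N''(T_2)}\to0\qquad\text{as }\eta\to\infty.
\]
Now fix $\eta$, and take trajectories with $\eta_\eps=\eta$. They tip by Result~\ref{res:main}(i). Differentiating $\mu'=\partial_x\nu\,\bar f$ gives $\mu''=S+kz'+o(1)$ near the peak, so $N$ converges there in $C^2$. By \eqref{eq:scale}, the displayed ratio is then the limit of $F^2M^2/(-\ddot\mu(t_\pk))$ as $\eps\to0$.\hfill$\square$

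\begin{thebibliography}{99}
\bibitem{lenton} T. M. Lenton et al., Tipping elements in the Earth's climate system, \emph{Proc. Natl. Acad. Sci. USA} 105 (2008), 1786--1793.
\bibitem{rks} P. Ritchie, \"O. Karabacak and J. Sieber, Inverse-square law between time and amplitude for crossing tipping thresholds, \emph{Proc. R. Soc. A} 475 (2019), 20180504.
\bibitem{enache} E. Enache, O. Kozak, N. Wunderling and J. Vollmer, Constraining safe and unsafe overshoots in saddle-node bifurcations, \emph{Chaos} 35 (2025), 013157.
\bibitem{beekmann} C. Beekmann and K. Lux-Gottschalk, Optimal control of saddle node bifurcations, arXiv:2607.10217 (2026).
\bibitem{rbha} P. D. L. Ritchie, R. Bastiaansen, A. S. von der Heydt and P. Ashwin, The role of coupling and timescales for interacting tipping elements, arXiv:2509.03996 (2025).
\bibitem{sinet} S. Sinet, N. A. M. Delmeire, P. D. L. Ritchie, H. A. Dijkstra and A. S. von der Heydt, A criterion for safe overshoot in coupled tipping systems, arXiv:2602.19696 (2026).
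\bibitem{ks} M. Krupa and P. Szmolyan, Extending slow manifolds near transcritical and pitchfork singularities, \emph{Nonlinearity} 14 (2001), 1473--1491.
\bibitem{benoit} \'E. Beno\^it, Canards et enlacements, \emph{Publ. Math. IH\'ES} 72 (1990), 63--91.
\bibitem{sw} P. Szmolyan and M. Wechselberger, Canards in $\mathbb R^3$, \emph{J. Differential Equations} 177 (2001), 419--453.
\bibitem{wech} M. Wechselberger, \`A propos de canards (Apropos canards), \emph{Trans. Amer. Math. Soc.} 364 (2012), 3289--3309.
\bibitem{compost} S. Wieczorek, P. Ashwin, C. M. Luke and P. M. Cox, Excitability in ramped systems: the compost-bomb instability, \emph{Proc. R. Soc. A} 467 (2011), 1243--1269.
\bibitem{mitry} J. Mitry and M. Wechselberger, Folded saddles and faux canards, \emph{SIAM J. Appl. Dyn. Syst.} 16 (2017), 546--596.
\bibitem{cdrss} M. Canalis-Durand, J.-P. Ramis, R. Sch\"afke and Y. Sibuya, Gevrey solutions of singularly perturbed differential equations, \emph{J. Reine Angew. Math.} 518 (2000), 95--129.
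\bibitem{bkw} M. Br{\o}ns, M. Krupa and M. Wechselberger, Mixed mode oscillations due to the generalized canard phenomenon, \emph{Fields Inst. Commun.} 49 (2006), 39--63.
\bibitem{shilnikov} L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev and L. O. Chua, \emph{Methods of Qualitative Theory in Nonlinear Dynamics, Part I}, World Scientific, 1998.
\bibitem{vbk} A. B. Vasil'eva, V. F. Butuzov and L. V. Kalachev, \emph{The Boundary Function Method for Singular Perturbation Problems}, SIAM, 1995.
\end{thebibliography}

\end{document}
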